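\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{Note}{Note}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\cR{\mathcal{R}}
\def\cM{\mathcal{M}}
\def\cH{\mathcal{H}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\sech}{sech}

\title{Which domains are domains of convergence\\ of spherical harmonic expansions?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spherical harmonic expansion (SHE) of a gravitational potential converges outside the Brillouin sphere and, for generic planets, no further. For an individual planet the domain of convergence can be larger, and its boundary need not be a sphere. We determine which analytic surfaces occur. A real-analytic surface $r=e^{\phi(\omega)}$ bounds the domain of convergence of an SHE if and only if $\phi$ is even, satisfies
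\[
\operatorname{div}\Big(\sqrt{1+|\nabla\phi|^2}\,\frac{\nabla\phi}{|\nabla\phi|}\Big)\ge0,
\]
and is below its maximum exactly on two antipodal convex sets, possibly empty. The same is true for $C^2$ surfaces all of whose local maxima are global. In particular, the ellipsoids that occur are the spheres and the oblate spheroids of axis ratio at most $\sqrt2$.

With no regularity or genericity assumption, we prove that the inequality above holds in the viscosity sense, that the radius of convergence is maximal along whole great circles, and that its geometric mean is at least $2/e$ times its maximum, which is sharp. We deduce results for individual planets. A single conical highest peak, with Lipschitz positive density near it, forces divergence almost everywhere below the Brillouin sphere. On a homogeneous star-shaped planet, the SHE diverges on a set of positive area near every non-analytic summit, however low.
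\end{abstract}

\section{Introduction and overview of the results}

Where the spherical harmonic expansion (SHE) of a planet's potential converges is an old problem of physical geodesy \cite{Krarup,Moritz}, with consequences for the accuracy of gravity models at ground level \cite{Bevis}. On each ray from the origin the SHE is a power series in $1/r$. Costin, Costin, Ogle and Bevis \cite{CCOB} proved that its radius of convergence is generically the Brillouin radius. They also gave a criterion for convergence below that radius, in terms of a longitudinal average of the balayage measure. A related density theorem is in \cite{OCB}, and the criterion has recently been extended to all compact planets with bounded density \cite{CCDDO}. For axisymmetric planets the radius of convergence has been related to complex singularities determined by the topography; see \cite{CDO} and the work cited there.

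These criteria treat one ray at a time, while the radius of convergence depends on the ray. Krarup \cite{Krarup} observed that the surface of convergence can be a torus. For instance,
\begin{equation}\label{krarup}
\sum_n \frac{\sin^n\theta\,\cos n\lambda}{r^{n+1}}
\end{equation}
converges for $r>\sin\theta$ ($\theta$ is the colatitude and $\lambda$ the longitude). To know the domain of convergence in space one must know how the radii on different rays constrain each other. This is the analogue for SHEs of the Levi problem in several complex variables. To our knowledge no characterization of the possible domains was available.

Theorem \ref{T1} gives laws obeyed by every domain of convergence. One of them is a curvature inequality, which plays the role of Levi pseudoconvexity.

Theorem \ref{T2} is the main result. It shows that this inequality, together with central symmetry and one global condition, is necessary and sufficient among real-analytic surfaces, and among $C^2$ surfaces whose local maxima are global. Each admissible surface bounds a planet whose SHE converges exactly down to its topography.

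Theorem \ref{T3} applies to a given planet. It replaces genericity by geometric conditions that can be checked at a single point.

Several of the tools are borrowed. The planar form of our curvature operator was studied by Magnanini and Talenti \cite{MT}, in connection with the complex eikonal equation. The sign of a Poisson bracket decides between a Carleman estimate and the existence of localized solutions; this principle is H\"ormander's \cite{Hormander}, see also \cite{DSZ}. The great circle law is of the same nature as the propagation of analytic singularities, although our proof is different. The sliding argument in \S\ref{S:exist} adapts an idea of Barles and Busca \cite{BB}. Theorem \ref{T3} uses free boundary regularity in the way it is used in scattering theory \cite{CV,SS}.

\section{Notations}

A planet is a compact set $P\subset\RR^3$ with a bounded density $\rho\ge0$, and $R=\max_P|y|$ is its Brillouin radius. Omitting the factor $-G$, its potential for $r>R$, $\omega\in S^2$ is
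\begin{equation}\label{she}
V(r\omega)=\int_P\frac{\rho(y)\,dy}{|r\omega-y|}=\sum_{n\ge0}\frac{Y_n(\omega)}{r^{n+1}},\qquad
Y_n(\omega)=\int_P|y|^nP_n\Big(\frac{\omega\cdot y}{|y|}\Big)\rho(y)\,dy .
\end{equation}
Here $Y_n$ belongs to $\cH_n$, the real kernel of $L_n=\Delta+n(n+1)$ on $S^2$. We write $H_n(x)=|x|^nY_n(x/|x|)$ for the corresponding harmonic polynomial.

By an SHE we mean any series $\sum Y_n(\omega)r^{-n-1}$ with $Y_n\in\cH_n$ and
\[
R_*:=\limsup_{n\to\infty}\|Y_n\|_\infty^{1/n}<\infty .
\]
For a planet, $R_*\le R$. Conversely, up to the value of $Y_0$, every SHE comes from a positive density on a ball of radius larger than $R_*$: cut off its sum inside the ball, apply $-\Delta/4\pi$, and add a large constant density.

We denote by $B(x,\delta)$ a spherical cap, by $d$ the distance, by $\|\cdot\|$ the $L^2$ norm, and by $\langle f\rangle_X$ the mean of $f$ over $X$. Local maxima are not assumed strict unless we say so. Central projection identifies an open hemisphere with a plane, and great circles with lines; convexity refers to this identification.

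\subsection{The surface of convergence}
Define
\begin{equation}\label{defR}
\cR_0(\omega)=\limsup_{n\to\infty}|Y_n(\omega)|^{1/n},\qquad
\cR(\omega)=\lim_{\delta\to0}\limsup_{n\to\infty}\sup_{B(\omega,\delta)}|Y_n|^{1/n}.
\end{equation}
Thus $\cR_0(\omega)$ is the radius of convergence on the ray through $\omega$. The function $\cR$ is even and upper semicontinuous, $\cR_0\le\cR$, and $\max\cR=R_*$. The \emph{domain of convergence} is the interior of the set of points of $\RR^3$ where the SHE converges. By Theorem \ref{T1} it is $\{r>\cR(\omega)\}$, and we call $r=\cR(\omega)$ the \emph{surface of convergence}.

\subsection{A curvature operator}
Let $\sigma$ be $C^2$ near a point of $S^2$ where $s=|\nabla\sigma|\ne0$. Let $\sigma''$ be its covariant Hessian, $\tau$ a unit vector orthogonal to $\nabla\sigma$, and $\sigma_{\tau\tau}=\sigma''(\tau,\tau)$. Put
\begin{equation}\label{defM}
\cM\sigma=(1+s^2)\,\sigma_{\tau\tau}+\sigma''(\nabla\sigma,\nabla\sigma)
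=s\sqrt{1+s^2}\;\operatorname{div}\Big(\sqrt{1+s^2}\,\frac{\nabla\sigma}{s}\Big).
\end{equation}
Note that $\cM(-\sigma)=-\cM\sigma$. An upper semicontinuous function $\psi$, finite at $x$, is a \emph{subsolution at $x$} if $\cM\sigma(x)\ge0$ whenever $\sigma$ is $C^2$, $\nabla\sigma(x)\neq0$, and $\psi-\sigma$ has a local maximum at $x$. For $\psi\in C^2$ this means that $\nabla\psi(x)=0$ or $\cM\psi(x)\ge0$.

\section{Results}

\subsection{Laws obeyed by every domain of convergence}

\begin{Theorem}\label{T1}
Consider any SHE with $R_*>0$.
\begin{enumerate}
\item We have $\cR_0=\cR$ almost everywhere. The domain of convergence is $\{r>\cR(\omega)\}$. The SHE converges locally uniformly there, and diverges at almost every other point.
\item The function $\log\cR$ is a subsolution wherever it is finite, and $\cR$ has no strict local maximum.
\item The set $T=\{\cR=R_*\}$ is a union of great circles. Every nonempty closed union of great circles arises in this way.
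\item We have $\exp\langle\log\cR\rangle_{S^2}\ge \frac2e R_*$, with equality for \eqref{krarup}.
\end{enumerate}
\end{Theorem}
The proof is given in \S\ref{P1}.

\subsection{A necessary and sufficient condition for a surface of convergence}

\begin{Theorem}\label{T2}
Let $\phi\in C^2(S^2)$. Assume either that $\phi$ is real-analytic, or that every local maximum of $\phi$ is a global one. The following are equivalent.
\begin{itemize}
\item[(A)] There is an SHE with $\cR=e^\phi$.
\item[(B)] The body $\{r\le e^{\phi(\omega)}\}$ carries a continuous, strictly positive density, with center of mass at the origin, whose SHE converges on and outside the surface and diverges at almost every interior point.
\item[(C)] The following three conditions hold:
\begin{itemize}
\item[(C1)] $\phi(-\omega)=\phi(\omega)$;
\item[(C2)] $\cM\phi\ge0$ wherever $\nabla\phi\ne0$;
\item[(C3)] $\{\phi<\max\phi\}=\Omega\cup(-\Omega)$, where $\Omega$ is an open convex subset of an open hemisphere. It may be empty, or the whole hemisphere.
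\end{itemize}
\end{itemize}
The implication (A)$\Rightarrow$(C) holds for every $\phi\in C^2(S^2)$.
\end{Theorem}
The proof is given in \S\ref{P2}.

\begin{Note}
An ellipsoid centered at the origin, with semi-axes $a\ge b\ge c$, is a surface of convergence if and only if
\[
a=b\le\sqrt2\,c .
\]
Indeed, (C3) holds exactly when $a=b$. The sphere is admissible, so let $k=a^2/c^2-1>0$ and $u=\cos^2\theta$. Then $\phi=\log a-\frac12\log(1+ku)$. By \eqref{defM}, (C2) says that
\[
\sin^2\theta\,(1+\phi_\theta^2)=\frac{(1-u)(1+(2k+k^2)u)}{(1+ku)^2}
\]
is nonincreasing for $u\in(0,1)$. Its derivative is $(k+1)[k-1-k(k+3)u](1+ku)^{-3}$, so the condition is $k\le1$. For these spheroids (C2) is strict away from the equator and the poles. Hence all small even $C^2$ perturbations compactly supported there are admissible too, and no axial symmetry is needed.
\end{Note}

\subsection{Planets with non-analytic peaks}

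A highest point of $P$ is a point $p\in P$ with $|p|=R$. It is \emph{conical} if $P$ is the closure of a Lipschitz domain near $p$ and, for some $a>0$,
\begin{equation}\label{cone}
|y|\le R-a|y-p|\qquad\text{for all }y\in P\text{ near }p .
\end{equation}
We say that $\rho$ is Lipschitz, or analytic, near $p$ if it agrees on $P$ with such a function defined in a neighborhood of $p$.

\begin{Theorem}\label{T3}
\begin{enumerate}
\item Suppose that some highest point $p$ of a planet is conical, and that $\rho$ is Lipschitz and positive near $p$. Then $\cR\equiv R$. The domain of convergence is exactly the exterior of the Brillouin sphere, and the SHE diverges almost everywhere below it.
\item Let $P=\{r\le r_M(\omega)\}$ with $r_M$ positive and Lipschitz, and let $p=r_M(\omega_0)\omega_0$. Suppose that $\rho$ is analytic and positive near $p$, and that the surface is not analytic at $p$.
\begin{itemize}
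\item[(a)] If $r_M$ has a strict local maximum at $\omega_0$, then every neighborhood of $p$ in the surface contains a set of positive area on which the SHE diverges. The same holds if $r_M$ is $C^2$ near $\omega_0$, $\nabla r_M(\omega_0)\ne0$ and $\cM(\log r_M)(\omega_0)<0$.
\item[(b)] If $p$ is a highest point, then $\cR=R$ on a whole great circle through $\omega_0$.
\end{itemize}
\end{enumerate}
\end{Theorem}
The proof is given in \S\ref{P3}.

\begin{Note}
Part 1 assumes nothing about the rest of the planet, which may have other highest points. It covers every homogeneous polyhedron with Lipschitz boundary, because each nonzero vector $v$ in the tangent cone at a highest point of a polyhedron satisfies $v\cdot p<0$.

If the highest point is unique and the surface and the density are analytic there, the Cauchy--Kovalevskaya theorem continues $V$ across it, so $R_*<R$. Thus, for a planet as in part 2 with a unique highest peak and analytic positive density near it, the SHE converges on the topography around the peak if and only if the topography is analytic at the peak.
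\end{Note}

\section{Proof of Theorem \ref{T1}}\label{P1}

\subsection{Proof of part 1}

The following is a form of Leja's polynomial lemma.

\begin{Lemma}\label{Ldens}
We have $\cR(\omega)\le r$ at every Lebesgue density point $\omega$ of $\{\cR_0\le r\}$.
\end{Lemma}
\begin{proof}
We use the Remez inequality of \cite{BG}: if a real polynomial of degree $n$ is bounded by $1$ on a fraction $1-\eta$ of a disc, then on the whole disc it is bounded by $T_n\big(\frac{1+\sqrt\eta}{1-\sqrt\eta}\big)$, where $T_n$ is the Chebyshev polynomial. This bound is at most $b(\eta)^n$, with $b(\eta)\to1$ as $\eta\to0$.

Fix $r'>r$ and $\eta>0$. Project $B(\omega,\delta)$ centrally onto a disc in the tangent plane at $\omega$. If $\delta$ is small and then $N$ is large, the directions in which $|Y_n|\le r'^n$ for all $n\ge N$ fill a fraction at least $1-\eta$ of the disc. Applying the inequality to $H_n$ gives $\cR(\omega)\le b(\eta)r'/\cos\delta$. Now let $\delta,\eta\to0$ and $r'\to r$.
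\end{proof}

Lebesgue's density theorem, applied for all rational $r$, gives $\cR_0=\cR$ almost everywhere. Hence the SHE diverges at almost every point of $\{r\le\cR\}$. Locally uniform convergence in $\{r>\cR\}$ follows from \eqref{defR}. Finally, if the SHE converges near $r\omega$, then $\cR_0\le r-\epsilon$ near $\omega$ for some $\epsilon>0$, and the lemma gives $\cR(\omega)<r$.

\subsection{A general lemma, and the proof of part 2}

For a sequence $v=(v_n)$ in $L^2(S^2)$ of at most exponential growth, define its \emph{exponent}
\[
E[v](x)=\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\log\|v_n\|_{L^2(B(x,\delta))}.
\]
It is upper semicontinuous. If $\sigma$ is continuous and $K$ is compact, a finite covering gives
\begin{equation}\label{cover}
\sup_{\operatorname{int}K}(E[v]-\sigma)\le\limsup_{n\to\infty}\frac1n\log\|e^{-n\sigma}v_n\|_{L^2(K)}\le\max_K(E[v]-\sigma).
\end{equation}
Interior elliptic estimates lose only powers of $n$. Therefore $E[\nabla v]\le\max(E[v],E[f])$ on any open set where $L_nv_n=f_n$, and $E[Y]=\log\cR$.

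We use semiclassical measures with $h=1/n$; see \cite[Ch.~5]{Zworski}. If $\|w_n\|=1$ and $\|h^2\Delta w_n\|$ is bounded, then along a subsequence $(\mathrm{Op}_h(a)w_n,w_n)\to\int a\,d\mu$ for a probability measure $\mu$ on $T^*S^2$ and all symbols $a$ of order at most two.

\begin{Lemma}\label{Lmeas}
Let $L_nv_n=f_n$ near $x$, let $\psi=E[v]$, and let $\sigma\in C^\infty(S^2)$. Assume that $E[f](x)<\psi(x)=\sigma(x)$, and that $\psi<\sigma$ in a punctured neighborhood of $x$. Let $\chi$ be a cutoff function with small enough support, equal to $1$ near $x$.

Then, along a subsequence, $\|\chi e^{-n\sigma}v_n\|\ge e^{-o(n)}$, and the normalized functions $w_n=\chi e^{-n\sigma}v_n/\|\chi e^{-n\sigma}v_n\|$ have a semiclassical probability measure carried by
\[
\Sigma=\{(x,\xi):\ \xi\cdot\nabla\sigma(x)=0,\ |\xi|^2=1+|\nabla\sigma(x)|^2\}.
\]
If $\nabla\sigma(x)\ne0$, then $\cM\sigma(x)\ge0$.
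\end{Lemma}
\begin{proof}
The lower bound on a subsequence follows from \eqref{cover}. So does the fact that $w_n$ is exponentially small outside every neighborhood of $x$. Write
\[
Q=-h^2e^{-n\sigma}L_ne^{n\sigma}=A+iB,\quad A=-h^2\Delta-|\nabla\sigma|^2-1-h,\quad B=ih(2\nabla\sigma\cdot\nabla+\Delta\sigma).
\]
The operators $A,B$ are symmetric, with principal symbols $a=|\xi|^2-|\nabla\sigma|^2-1$ and $b=-2\xi\cdot\nabla\sigma$.

We have $L_n(\chi v_n)=\chi f_n+[\Delta,\chi]v_n$. Also $E[f]<\sigma$ on $\operatorname{supp}\chi$, and $\psi<\sigma$ on $\operatorname{supp}\nabla\chi$. Thus $\|Qw_n\|=O(e^{-cn})$ for some $c>0$. By ellipticity $\|h^2\Delta w_n\|$ is bounded, and any limit measure $\mu$ is carried by the part of $\{a=b=0\}$ above $x$, which is $\Sigma$.

Next, $\|Qw_n\|^2=\|Aw_n\|^2+\|Bw_n\|^2+(i[A,B]w_n,w_n)$. The operator $(i/h)[A,B]$ has order two and principal symbol
\[
\{a,b\}=-4\big(\sigma''(\xi,\xi)+\sigma''(\nabla\sigma,\nabla\sigma)\big).
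\]
Dividing the identity by $h$ and passing to the limit gives $\int\{a,b\}\,d\mu\le0$. If $\nabla\sigma(x)\ne0$, then $\{a,b\}=-4\cM\sigma(x)$ on $\Sigma$.
\end{proof}

A $C^2$ test function can be replaced by its second order Taylor polynomial plus $\eta\,d(\cdot,x)^2$, with $\eta\downarrow0$. The lemma therefore shows:
\begin{equation}\label{sub}
\text{if $L_nv_n=f_n$ near $x$ and $E[f](x)<E[v](x)$, then $E[v]$ is a subsolution at $x$.}
\end{equation}
Taking $v_n=Y_n$ gives the first assertion of part 2. The second follows from the next lemma.

\begin{Lemma}\label{Lext}
Let $\psi$ be upper semicontinuous, with a finite local maximum at $x$. Suppose it is a subsolution at all $y$ such that $(y,\psi(y))$ is close to $(x,\psi(x))$. Let $q\in C^2$ satisfy $\nabla q(x)\ne0$ and $q_{\tau\tau}(x)>0$. Then the restriction of $q$ to $Z=\{\psi=\psi(x)\}$ has no local maximum at $x$. In particular, $x$ is not isolated in $Z$.
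\end{Lemma}
\begin{proof}
Suppose there is such a maximum. Subtracting a small multiple of $d(\cdot,x)^2$ from $q$ makes it strict. Let $y_\eta$ maximize $\psi+\eta q$ on a small closed cap about $x$. Then $q(y_\eta)\ge q(x)$, and $\psi(y_\eta)\to\psi(x)$ as $\eta\downarrow0$. Hence $y_\eta\to x$. For small $\eta$ we get $0\le\cM(-\eta q)(y_\eta)=-\eta\,q_{\tau\tau}(y_\eta)+O(\eta^3)$, a contradiction.
\end{proof}

\subsection{A nonlocal inequality, and the proof of part 3}

\begin{Lemma}\label{Lcircle}
Let $\sigma\in C^2(S^2)$ satisfy $\sigma\ge\log\cR$, with equality at $x$. Then there is a great circle $\gamma$, parametrized by arc length, with $\gamma(0)=x$, $\gamma'(0)\perp\nabla\sigma(x)$, and
\begin{equation}\label{circle}
\frac1{2\pi}\int_{-\pi}^{\pi}\frac{\sigma(\gamma(\lambda))-\sigma(x)}{1-\cos\lambda}\,d\lambda\ \ge\ \sqrt{1+|\nabla\sigma(x)|^2}-1 .
\end{equation}
\end{Lemma}
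\begin{proof}
When $\gamma'(0)\perp\nabla\sigma(x)$, the integrand is bounded by a constant times $\|\sigma\|_{C^2}$. We can approximate $\sigma$ in $C^2$ by smooth functions that have the same value and gradient at $x$ and are strictly larger elsewhere. By compactness of the set of great circles and dominated convergence, we may thus assume that $\sigma$ is smooth and touches $\log\cR$ only at $x$.

Apply Lemma \ref{Lmeas} to $Y_n$. The cutoff can be omitted, since this changes $w_n$ by an exponentially small amount. Choose $(x,\xi_0)$ in the support of the measure. Take latitude and longitude coordinates in which $x=(0,0)$ and $\xi_0=-|\xi_0|\,d\lambda$, and let $\gamma$ be their equator.

On each parallel let $\tilde\sigma$ be the conjugate function of $\sigma$, so that $\sigma+i\tilde\sigma$ has only nonnegative Fourier modes in $\lambda$. The same is true of $e^{in\lambda}Y_n$, hence of $e^{in\lambda}Y_ne^{-n(\sigma+i\tilde\sigma)}$, and hence of $e^{in(\lambda-\tilde\sigma)}w_n$. The semiclassical measure of this last sequence is therefore carried by $\{\xi_\lambda\ge0\}$. It is also the translate of the measure of $w_n$ by $d(\lambda-\tilde\sigma)$. Consequently
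\[
-|\xi_0|+1-\partial_\lambda\tilde\sigma(x)\ge0 .
\]
By the classical formula for the derivative of a conjugate function, $-\partial_\lambda\tilde\sigma(x)$ is the left side of \eqref{circle}.
\end{proof}

To prove part 3, choose units so that $R_*=1$. Since $\log\cR$ is upper semicontinuous and negative off $T$, there is a smooth $\sigma$ with $\log\cR\le\sigma\le0$ and $\sigma<0$ off $T$: take a rapidly convergent sum of small negative bump functions. At $x\in T$, inequality \eqref{circle} forces $\sigma=0$ on $\gamma$. Thus $x\in\gamma\subset T$.

Conversely, let $T$ be a nonempty closed union of great circles, and let $N=\{\nu\in S^2:\nu^\perp\subset T\}$, where $\nu^\perp$ is the great circle with pole $\nu$. For $\nu\in S^2$ put
\[
\zeta_\nu=e_1+ie_2,\qquad (e_1,e_2,\nu)\text{ a positive orthonormal frame}.
\]
This vector is defined up to a unimodular factor, and $\zeta_\nu\cdot\zeta_\nu=0$, $|\zeta_\nu\cdot y|=|\nu\times y|$. Choose $\nu_n$ whose set of limit points is $N$, and let $Y_n(\omega)=\Re(\zeta_{\nu_n}\cdot\omega)^n$. Then $\cR(\omega)=\max_{\nu\in N}|\nu\times\omega|$, which equals $1$ exactly on $T$. In particular $\cR=\sin\theta$ for \eqref{krarup}.

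\subsection{Proof of part 4}

\begin{Lemma}\label{Lm}
Let $m_n(\nu)=2^{-n}|H_n(\zeta_\nu)|$. Then
\begin{equation}\label{mn}
\langle\log|Y_n|\rangle_{\nu^\perp}\ge\log m_n(\nu),\qquad \|Y_n\|_\infty\le(2n+1)\max_\nu m_n(\nu).
\end{equation}
\end{Lemma}
\begin{proof}
The circle $\nu^\perp$ consists of the points $\frac12(e^{-i\lambda}\zeta_\nu+e^{i\lambda}\bar\zeta_\nu)$. On it, $e^{in\lambda}Y_n$ is a polynomial in $e^{i\lambda}$ with constant term $2^{-n}H_n(\zeta_\nu)$. Jensen's formula gives the first inequality.

By Schur's lemma, $\langle m_n^2\rangle_{S^2}=c_n\langle|Y_n|^2\rangle_{S^2}$, with the same $c_n$ for all complex spherical harmonics of degree $n$. For $H_n=(x_1-ix_2)^n$ we have $|Y_n|\le1$ and $m_n=\cos^{2n}(\theta/2)$, whose mean square is $1/(2n+1)$. Hence $c_n\ge1/(2n+1)$. Combine this with the standard bound $\|Y_n\|_\infty^2\le(2n+1)\langle|Y_n|^2\rangle_{S^2}$.
\end{proof}

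Fix $n$ and rotate so that $m_n$ is largest at the north pole. In the stereographic coordinate $w=\tan(\theta/2)e^{i\lambda}$ of $\nu$ we may take
\begin{equation}\label{stereo}
\zeta_\nu=\cos^2(\theta/2)\,\big(1-w^2,\ i(1+w^2),\ -2w\big).
\end{equation}
Thus $m_n/\cos^{2n}(\theta/2)$ is the modulus of a polynomial in $w$. The mean of $\log m_n$ on a parallel is therefore at least $\log\max m_n+n\log\cos^2(\theta/2)$. As $\nu$ ranges over the northern hemisphere, the circles $\nu^\perp$ cover $S^2$ uniformly. Averaging \eqref{mn} gives
\[
\langle\log|Y_n|\rangle_{S^2}\ge\log\max m_n+n\int_0^1\log\frac{1+t}2\,dt\ge\log\frac{\|Y_n\|_\infty}{2n+1}+n(\log2-1).
\]
Divide by $n$ and apply Fatou's lemma, using that $\frac1n\log|Y_n|$ is bounded above. Equality holds for \eqref{krarup} because $\langle\log\sin\theta\rangle_{S^2}=\log2-1$. \qed

\section{Proof of Theorem \ref{T2}}\label{P2}

Throughout this section $\max\phi=0$. If (B) holds, then $\cR\le e^\phi$ by Lemma \ref{Ldens}. Also $\cR\ge e^\phi$ almost everywhere, hence everywhere by semicontinuity. So (B) implies (A). We prove that (A) implies (C), and that (C) implies (B).

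\subsection{Necessity of (C)}

Condition (C1) is clear, and (C2) is part 2 of Theorem \ref{T1}. Let $\Omega$ be a component of $\{\phi<0\}$, if there is one. By part 3 of that theorem, $\Omega$ lies in an open hemisphere, and each of its boundary points lies on a great circle that misses $\Omega$. Hence $\Omega$ is convex. It remains to show that $\phi(z)=0$ when $z\notin\overline\Omega\cup(-\overline\Omega)$.

Let $\lambda$ be the longitude about the axis $\pm z$. It has a bounded smooth branch on $\Omega$, with $|\nabla\lambda|\ge1$. Since $\phi=0$ on $\partial\Omega$, the function $\phi e^{j\lambda}$ attains a negative minimum at some $x_j\in\Omega$. There
\[
\nabla\phi(x_j)=-j\phi(x_j)\nabla\lambda(x_j)\ne0 .
\]
It follows that $|\phi(x_j)|\le\|\nabla\phi\|_\infty/j$. It also follows that the great circle through $x_j$ orthogonal to $\nabla\phi(x_j)$ passes through $z$.

Apply Lemma \ref{Lcircle} at $x_j$ with $\sigma=\phi$, and let $j\to\infty$ along a subsequence. By dominated convergence we obtain a great circle $\gamma$ through $z$ with $\int\phi(\gamma(t))(1-\cos t)^{-1}dt\ge0$. Since $\phi\le0$, it vanishes on $\gamma$. This proves (C3), with no assumption on $\phi$ beyond $C^2$.

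\subsection{Local peak harmonics and point sources}

\begin{Lemma}\label{Lpeak}
Let $\sigma$ be $C^2$ near $x$, with $\sigma(x)=0$, $\nabla\sigma(x)\ne0$ and $\cM\sigma(x)>0$. Then there are complex spherical harmonics $U_n$ of degree $n$ and constants $c,C>0$ such that
\[
U_n(x)\ge cn^{-1/2},\qquad |U_n(y)|\le Ce^{n(\sigma(y)-c\,d(x,y)^2)}
\]
for all $y$ in a fixed neighborhood of $x$.
\end{Lemma}
\begin{proof}
Take $x=(0,0,1)$ and write $y=(u_1,u_2,1)/\sqrt{1+|u|^2}$. After a rotation, $\sigma=su_1+\frac12\sigma''(u,u)+o(|u|^2)$ with $s>0$. Put
\[
k=\sqrt{1+s^2},\quad \ell=su_1+iku_2,\quad z=iku_1-su_2,\quad S(u)=\sigma''(u,u)+k^2u_1^2-s^2u_2^2 .
\]
In the real coordinates $(\Re z,\Im z)$ the quadratic form $S$ has trace $\sigma_{11}/k^2+\sigma_{22}/s^2=\cM\sigma(x)/(ks)^2$. This is positive, so
\[
S=c_0|z|^2+\Re(\beta^2z^2)\qquad\text{for some }c_0>0,\ \beta\in\CC .
\]
Let $\zeta(\alpha)=(i\sin\alpha,i\cos\alpha,1)$ and $\alpha_0=-i\operatorname{arcsinh}s$. Then $\zeta\cdot\zeta=0$, $\zeta(\alpha_0)=(s,ik,1)$ and $\zeta'(\alpha_0)=(ik,-s,0)$. For a small fixed $\eta>0$ define the spherical harmonic
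\[
U_n(y)=\int_{-\eta}^{\eta}\big(\zeta(\alpha_0+\beta t)\cdot y\big)^ne^{-nt^2/2}\,dt=\int_{-\eta}^\eta e^{n\Phi(t,u)}\,dt .
\]
At $u=0$ we have $\Phi=-t^2/2$, which gives the lower bound. Taylor's formula gives
\[
\Phi=\ell-\tfrac12\ell^2-\tfrac12|u|^2+\tfrac12\beta^2z^2-\tfrac12(t-\beta z)^2+O(|t|^3+|u|^3).
\]
Move the contour to $t=\beta z+t'$, $-\eta\le t'\le\eta$. Since $\Re\ell^2+|u|^2=k^2u_1^2-s^2u_2^2$, on the new contour
\[
\Re\Phi-\sigma=-\tfrac12c_0|z|^2-\tfrac12t'^2+O(|t'|^3)+o(|u|^2)\le-c|u|^2
\]
for small $\eta$ and $u$. The two connecting segments shrink to $\pm\eta$ as $u\to0$. On them $\Re\Phi-\sigma\le-\eta^2/4$ for small $u$. This proves the upper bound.
\end{proof}

The lemma gives no control of $U_n$ far from $x$. We use it only to show that a point source, of any strength, does not affect \eqref{sub}.

\begin{Lemma}\label{Lsource}
Suppose that $L_nv_n=f_n+a_n\delta_x$ near $x$, with $a_n\in\CC$, and that $E[f](x)<E[v](x)$. Then $E[v]$ is a subsolution at $x$.
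\end{Lemma}
\begin{proof}
Multiplying by $e^{-nE[v](x)}$, we may assume $E[v](x)=0$. Suppose that $E[v]\le\sigma$ near $x$, where $\sigma(x)=0$, $\nabla\sigma(x)\ne0$ and $\cM\sigma(x)<0$. Let $U_n$ be given by Lemma \ref{Lpeak} for $-\sigma$. For a cutoff $\chi$ with small support, equal to $1$ near $x$,
\[
a_nU_n(x)=\int v_n[\Delta,\chi]U_n-\int\chi f_nU_n .
\]
The first integral is exponentially small, because $E[U]$ and $E[\nabla U]$ are less than $-\sigma$ on $\operatorname{supp}\nabla\chi$. So is the second, because $E[f]<\sigma$ on $\operatorname{supp}\chi$. Hence $a_n=O(e^{-cn})$.

The function $\Gamma(y)=\frac1{2\pi}\log|x-y|$ is in $L^2(S^2)$, and $\Delta\Gamma=\delta_x-\frac1{4\pi}$. Thus $L_n(v_n-a_n\Gamma)$ is in $L^2$ near $x$ and has negative exponent at $x$. The exponent of $v_n-a_n\Gamma$ is $0$ at $x$ and at most $\sigma$ nearby. This contradicts \eqref{sub}.
\end{proof}

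\subsection{Global spherical harmonics with prescribed growth}\label{S:exist}

Assume (C), and choose coordinates so that $\Omega$ lies in the northern hemisphere. Then $\phi$ and $\nabla\phi$ vanish on the equator.

We first check that, if $\phi$ is real-analytic, all its local maxima are global. Suppose $x$ is a local maximum at a level $c<0$. By Lemma \ref{Lext}, $x$ is not isolated in the proper analytic set $Z=\{\phi=c\}$. So there are points arbitrarily close to $x$ near which $Z$ is a regular analytic arc consisting of local maxima. Applying Lemma \ref{Lext} to the two signed distances from this arc shows that its geodesic curvature vanishes. By analyticity $\phi=c$ on a whole great circle. This is impossible, since that circle meets the equator.

In both cases of Theorem \ref{T2}, then, every local maximum of $\phi$ is global.

\begin{Proposition}\label{Pmain}
Let $x_0$ be a point off the equator, and let $\epsilon>0$. For infinitely many even $n$ there is $Y\in\cH_n$ with
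\[
\|e^{-n\phi}Y\|=1,\qquad |Y(x_0)|\ge e^{n(\phi(x_0)-\epsilon)} .
\]
\end{Proposition}

\begin{proof}
Suppose not. We will construct by duality a subsolution $\psi$, and show that its sum with a suitable rotation of $\phi$ cannot attain its maximum. From now on $n$ is large and even.

\medskip\noindent\emph{Step 1: the dual sequence.}
Give $\cH_n$ the Hilbert norm $\|e^{-n\phi}Y\|$. By assumption the functional $Y\mapsto e^{-n\phi(x_0)}Y(x_0)$ has norm at most $e^{-n\epsilon}$. Let $Z_n\in\cH_n$ represent it, and put $f_n=-e^{-2n\phi}Z_n$. Then $f_n$ is even and $\|e^{n\phi}f_n\|\le e^{-n\epsilon}$. The right side of
\begin{equation}\label{dual}
L_nv_n=f_n+\tfrac12e^{-n\phi(x_0)}(\delta_{x_0}+\delta_{-x_0})
\end{equation}
is orthogonal to $\cH_n$. So there is an even solution $v_n\in L^2$, determined up to a spherical harmonic of degree $n$.

We fix that harmonic as follows. Use Mercator coordinates $(t,\lambda)$, with $x_3=\tanh t$, and write $v_n=\sum_m v_{n,m}(t)e^{im\lambda}$. Near the equator, \eqref{dual} reads
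\begin{equation}\label{ode}
v_{n,m}''-W_mv_{n,m}=F_m,\qquad W_m=m^2-n(n+1)\sech^2t,
\end{equation}
where the $F_m$ are the Fourier coefficients of $F=f_n\sech^2t$. Since $v_n$ is even, $v_{n,m}$ has parity $(-1)^m$ in $t$. For $|m|\le n$, the associated Legendre function $P_n^{|m|}(\tanh t)$ is a nonzero solution of the homogeneous equation with this same parity. Subtracting a spherical harmonic, we can therefore arrange that
\begin{equation}\label{cauchy}
v_{n,m}(0)=v_{n,m}'(0)=0\qquad(|m|\le n).
\end{equation}

Let $\{|t|\le t_0\}$ be the band of points within distance $\delta$ of the equator. Fix $\delta>0$ so small that $t_0<\epsilon/16$, that $\delta\|\nabla\phi\|_\infty<\epsilon/8$, and that the band $\{|t|\le2t_0\}$ avoids $\pm x_0$ and lies in $\{\phi>-\epsilon/8\}$. Put
\[
\phi_\delta(y)=\max_{d(y,y')\le\delta}\phi(y'),\qquad N_n=\|e^{n\phi_\delta}v_n\|\ge\|e^{n\phi}v_n\| .
\]
Test \eqref{dual} against a bump function at $x_0$ supported in $\{\phi>\phi(x_0)-\eta\}$. This gives $e^{-n\eta}\le C_\eta(n^2N_n+e^{-n\epsilon})$ for every $\eta>0$. Hence $N_n\ge e^{-o(n)}$.

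Divide \eqref{dual} by $N_n$, keeping the names $v_n,f_n,F$, and let $\psi=E[v]$. This function is even. By \eqref{cover},
\begin{equation}\label{norm}
\max(\psi+\phi_\delta)=0,\qquad E[f]\le-\phi-\epsilon .
\end{equation}
By \eqref{sub}, and by Lemma \ref{Lsource} at $\pm x_0$,
\begin{equation}\label{psisub}
\psi\text{ is a subsolution at every point where }\psi+\phi>-\epsilon .
\end{equation}

\medskip\noindent\emph{Step 2: $\psi<0$ on the closed band $\{|t|\le t_0\}$.}
In this step norms are taken over $\{|t|\le2t_0\}$, with measure $dt\,d\lambda$. By \eqref{norm}, $\|F\|\le e^{-3n\epsilon/4}$ for large $n$. Split $v_n=v^{\rm lo}+v^{\rm hi}$ into the modes $|m|\le n$ and $|m|>n$.

For the low modes $|W_m|\le(n+1)^2$. Gronwall's inequality and \eqref{cauchy} give
\[
\|v^{\rm lo}\|\le Ce^{2(n+1)t_0}\|F\|\le e^{-n\epsilon/2}.
\]

For the high modes $W_m\ge1+n^2\tanh^2t$, and we use an Agmon estimate. For real $p$ supported in $(-2t_0,2t_0)$, equation \eqref{ode} gives
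\[
\int|(pv_{n,m})'|^2+(W_mp^2-p'^2)|v_{n,m}|^2\,dt=-\Re\int p^2F_m\overline{v_{n,m}}\,dt .
\]
Take $p=\chi\sech^{n/2}t$, where $0\le\chi\le1$, $\chi=1$ for $|t|\le t_0+\eta$, $\chi=0$ for $|t|\ge t_0+2\eta$, and $0<\eta<t_0/2$. Then $p'^2\le\frac12n^2p^2\tanh^2t+2\chi'^2\sech^nt$. Summing over $|m|>n$, we obtain
\[
\|pv^{\rm hi}\|^2\le4\|\chi'\sech^{n/2}t\;v_n\|^2+\|F\|^2 .
\]
Since $\phi$ vanishes to second order on the equator, $\phi_\delta\ge-C_1\eta^2$ on $\operatorname{supp}\chi$, with $C_1$ independent of $\eta$. The norm of $v_n$ on that set is therefore $O(e^{nC_1\eta^2})$. Combining the estimates, for $|t|\le t_0$ we have
\[
\psi\le\max\Big\{-\frac\epsilon2,\ \ C_1\eta^2-\frac12\log\frac{\cosh(t_0+\eta)}{\cosh t_0}\Big\}.
\]
The second entry is at most $C_1\eta^2-\frac12\eta\tanh t_0$, which is negative for small $\eta$.

\medskip\noindent\emph{Step 3: sliding.}
For $g\in SO(3)$ let $M(g)=\max(\psi+\phi\circ g)$, and let $K(g)$ be the compact set where the maximum is attained. The function $M$ is continuous. By \eqref{norm} there is a rotation $g_0$, of angle at most $\delta$, with $M(g_0)=0$. The inverse image of the equator under $g_0$ lies in the band of Step 2. By semicontinuity and \eqref{psisub}, there is an open ball $\mathcal B$ about $g_0$ such that for $g\in\mathcal B$:
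\begin{itemize}
\item[(i)] $gK(g)$ does not meet the equator;
\item[(ii)] $\psi$ is a subsolution wherever $\psi+\phi\circ g>M(g)-\epsilon/2$.
\end{itemize}

We claim that for $g\in\mathcal B$ the set $K(g)$ contains a critical point of $\sigma=\phi\circ g$. Otherwise $s=|\nabla\sigma|$ is bounded below on a neighborhood of $K(g)$. Choose $\Lambda$ with $\Lambda s^4>2|\sigma_{\tau\tau}|$ there, and let $\Theta(t)=t+\eta e^{\Lambda t}$ with $\eta>0$. Then $\Theta'>1$ and $\Theta''=\Lambda(\Theta'-1)$. On that neighborhood, (C2) gives
\[
\cM(\Theta\circ\sigma)=\Theta'^3\cM\sigma+\Theta'(\Theta'-1)\big[\Lambda\Theta's^4-(1+\Theta')\sigma_{\tau\tau}\big]>0 .
\]
For small $\eta$, a maximum point of $\psi+\Theta\circ\sigma$ lies in that neighborhood and satisfies the inequality in (ii). At that point $\cM(-\Theta\circ\sigma)\ge0$. This contradiction proves the claim.

Evaluating $\psi+\phi\circ g'$ at such a critical point gives $M(g')\ge M(g)-C\,d(g,g')^2$ for all $g,g'\in\mathcal B$. Exchanging $g$ and $g'$ shows that $M$ has zero differential. Thus $M=0$ on $\mathcal B$.

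If $g\in\mathcal B$ and $x\in K(g)$, it follows that $\phi(g'x)\le-\psi(x)=\phi(gx)$ for all $g'\in\mathcal B$. So $gx$ is a local maximum of $\phi$, hence a global one, and
\begin{equation}\label{top}
\phi(gx)=\psi(x)=0 .
\end{equation}

\medskip\noindent\emph{Step 4: the contradiction.}
By (i) and evenness, there is $x\in K(g_0)$ with $g_0x$ in the open northern hemisphere. Identify this hemisphere with the plane. By \eqref{top}, $g_0x\notin\Omega$. Since $\Omega$ is open and convex, we can choose $g\in\mathcal B$ with $gx$ in the plane and outside $\overline\Omega$. By (C3), $\phi(gx)=0$, so $x\in K(g)$.

By (i), the northern part $K'$ of $gK(g)$ is a compact subset of the plane. Choose a unit vector $e$ with $e\cdot gx>\sup_{y\in\Omega}e\cdot y$. Let $y_*$ maximize $q(y)=|y+\Lambda e|^2$ on $K'$. For large $\Lambda$, the point $y_*$ nearly maximizes $e\cdot y$ on $K'$, and so it lies outside $\overline\Omega$.

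Near $y_*$ we thus have $\phi=0$. Hence $\psi\circ g^{-1}\le0$ there, with equality exactly on $K'$. Also $\nabla q(y_*)\ne0$, and $q_{\tau\tau}(y_*)>0$ because great circles are straight lines. In view of (ii), this contradicts Lemma \ref{Lext}.
\end{proof}

\subsection{Construction of the planet}\label{S:planet}

Take a countable dense set of points off the equator. List it as $x_1,x_2,\dots$, with each point occurring infinitely often. Proposition \ref{Pmain} with $x_0=x_j$ and $\epsilon=1/j$ gives harmonics of degrees $2\le n_1<n_2<\cdots$. Multiply the $j$-th by $e^{-\sqrt{n_j}}$ and call the result $Y_{n_j}$. Put $Y_n=0$ for the other $n$.

For this SHE, $\log\cR=E[Y]\le\phi$ everywhere, and $\log\cR\ge\phi$ on a dense set. By upper semicontinuity $\cR=e^\phi$.

Elliptic estimates on caps of radius $1/n$ give $|\nabla^kY_n|\le C_kn^{k+1}e^{-\sqrt n}e^{n\phi}$. So the SHE and its derivatives converge uniformly on $\{r\ge e^\phi\}$. Extend its sum to a function $W\in C^2(\RR^3)$. Then $\rho_1=-\Delta W/4\pi$ is continuous, is supported in $P=\{r\le e^\phi\}$, and has potential $W$.

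To make the density positive, let $\mathcal G$ be the Green function of $P$, with $-\Delta\mathcal G=\delta_0$, and put
\begin{equation}\label{rho0}
\rho_0=|\nabla\mathcal G|^2(1+\mathcal G)^{-4}.
\end{equation}
The harmonic function $y\cdot\nabla\mathcal G$ is negative on $\partial P$ by Hopf's lemma, and tends to $-\infty$ at $0$. Hence $\nabla\mathcal G$ never vanishes. Since $\mathcal G-1/(4\pi|y|)$ is smooth at $0$, the function $\rho_0$ is continuous and strictly positive on $P$. For $H$ harmonic near $P$, the coarea formula and Green's formula give
\[
\int_PH\rho_0=\int_0^\infty(1+t)^{-4}\int_{\mathcal G=t}H\,|\nabla\mathcal G|\,dS\,dt=\tfrac13H(0).
\]
So adding a multiple of $\rho_0$ changes only $Y_0$. For large $\Lambda$ the density $\rho_1+\Lambda\rho_0$ is strictly positive. Its center of mass is the origin because $Y_1=0$. With part 1 of Theorem \ref{T1}, this proves (B). \qed

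\section{Proof of Theorem \ref{T3}}\label{P3}

We use the following theorem on the obstacle problem, which goes back to \cite{Caffarelli,KN}. For this form, without a sign condition, see \cite[\S\S1.2--1.3]{SS} and \cite{CV}.

\begin{quote}\itshape
Let $P$ be the closure of a Lipschitz domain near $p\in\partial P$. Let $u\in C^1$ satisfy $\Delta u=f\mathbf 1_P$ near $p$ and vanish outside $P$, with $f(p)\ne0$. If $f$ is Lipschitz, then $\partial P$ is $C^1$ near $p$. If $f$ is real-analytic, so is $\partial P$.
\end{quote}

If the exterior potential has a harmonic continuation $\tilde V$ across $p$, the theorem applies to $u=V-\tilde V$ with $f=-4\pi\rho$.

\subsection{Proof of part 1}

Since $\zeta_\nu\cdot\zeta_\nu=0$, only the leading term of $P_n$ in \eqref{she} contributes to $H_n(\zeta_\nu)$. Thus
\begin{equation}\label{moment}
m_n(\nu)=4^{-n}\binom{2n}{n}\Big|\int(\zeta_\nu\cdot y)^n\rho(y)\,dy\Big| .
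\end{equation}
The $n$-th root of the prefactor tends to $1$.

Write $\rho=\rho'+\rho''$, where $\rho'$ is the part of $\rho$ in a small ball about $p$. The gradient in $y$ of $|\nu\times y|-|y|$ is small when $y$ is near $p$ and $\nu$ is near the great circle $p^\perp$. By \eqref{cone}, there is therefore an open band $\mathcal A$ about $p^\perp$ such that
\begin{equation}\label{cone2}
|\nu\times y|\le|\nu\times p|-\tfrac a2|y-p|\qquad(\nu\in\mathcal A,\ y\in\operatorname{supp}\rho').
\end{equation}
By \eqref{stereo} and \eqref{cone2}, the functions
\[
u_n(\nu)=\frac1n\log\Big|\int\Big(\frac{\zeta_\nu\cdot y}{\zeta_\nu\cdot p}\Big)^n\rho'(y)\,dy\Big|
\]
are subharmonic on $\mathcal A$, and bounded above by $O(1/n)$. The upper regularization $u$ of $\limsup u_n$ is subharmonic (possibly $-\infty$), is at most $0$, and equals $\limsup u_n$ almost everywhere \cite[\S3.4]{Ransford}. By the maximum principle, either $u<0$ throughout $\mathcal A$ or $u\equiv0$.

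Suppose $u<0$. By Hartogs' lemma, $u_n\le-c<0$ on a smaller closed band for large $n$. Outside that band, $|\nu\times y|\le R-c'$ on $\operatorname{supp}\rho'$ for some $c'>0$. By \eqref{moment} and \eqref{mn}, the SHE of $\rho'$ then has $R_*<R$. Its sum is harmonic near $p$. It agrees with the potential of $\rho'$ on the exterior side of the Lipschitz graph $\partial P$ near $p$, since that side is connected. Hence $\partial P$ is $C^1$ at $p$, which contradicts \eqref{cone}. So $u\equiv0$.

Next we show that $\rho''$ cannot cancel the contribution of $\rho'$. Fix $\nu\in\mathcal A$ with $\limsup u_n(\nu)=0$, put $z_0=\zeta_\nu\cdot p$, and let
\[
F_1(z)=\int\frac{\rho'(y)\,dy}{z-\zeta_\nu\cdot y},\qquad F_2(z)=\int\frac{\rho''(y)\,dy}{z-\zeta_\nu\cdot y}.
\]
The expansion of $F_1$ at infinity has radius exactly $|z_0|$. By \eqref{cone2}, $F_1$ is holomorphic at all other points of the circle $|z|=|z_0|$. So it is singular at $z_0$.

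If $\nu\perp p$, the only $y$ with $|y|\le R$ such that $\zeta_\nu\cdot y$ lies on the ray $[1,\infty)z_0$ is $y=p$, and $p\notin\operatorname{supp}\rho''$. By compactness, $F_2$ is holomorphic near this ray for all $\nu$ close enough to $p^\perp$. For such $\nu$, the sum $F_1+F_2$ cannot be continued along the ray through $z_0$. Its expansion at infinity therefore has radius at least $|z_0|$.

Thus $\limsup m_n(\nu)^{1/n}\ge|\nu\times p|$ for almost all $\nu$ near $p^\perp$. By \eqref{mn} and Fatou's lemma,
\[
\langle\log\cR\rangle_{\nu^\perp}\ge\log|\nu\times p|
\]
for these $\nu$. Let $\nu$ tend to any $\nu_0\in p^\perp$. Upper semicontinuity and Fatou's lemma give $\langle\log\cR\rangle_{\nu_0^\perp}\ge\log R$. Since $\cR\le R$ and $\cR$ is upper semicontinuous, $\cR=R$ on $\nu_0^\perp$. These circles cover $S^2$. Part 1 of Theorem \ref{T1} completes the proof.

\subsection{Proof of part 2}

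Suppose $\cR(\omega_0)<r_M(\omega_0)$. Then the sum of the SHE is harmonic near $p$. By analytic continuation along rays, it equals $V$ at the exterior points near $p$. The surface would then be analytic at $p$, contrary to the hypothesis. Hence
\begin{equation}\label{above}
\cR(\omega_0)\ge r_M(\omega_0).
\end{equation}
If $p$ is a highest point this gives $\cR(\omega_0)=R_*=R$, and (b) follows from part 3 of Theorem \ref{T1}.

For (a), suppose that the SHE converges almost everywhere on the surface near $p$. Then $\cR_0\le r_M$ almost everywhere near $\omega_0$. By Lemma \ref{Ldens} and the continuity of $r_M$, we have $\cR\le r_M$ near $\omega_0$, with equality at $\omega_0$ by \eqref{above}. Under the first hypothesis of (a), $\cR$ has a strict local maximum. Under the second, the test function $\log r_M$ shows that $\log\cR$ is not a subsolution. Both contradict part 2 of Theorem \ref{T1}. \qed

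\section{Further discussions}

\subsection{The meaning of the curvature inequality}
Where $\log\cR$ has a nonzero gradient, the dominant harmonics behave like evanescent waves. Lemma \ref{Lmeas} shows that they oscillate along the contour lines, with wave number $n\sqrt{1+s^2}$, where $s$ is the slope of the surface of convergence. The flux of the vector field in \eqref{defM} across a contour line is thus the phase accumulated along it, divided by $n$. The inequality says that this phase cannot decrease uphill, across a region without critical points. For gentle slopes the main term is the curvature of the contour lines, which may bend around basins but not around hills.

\subsection{A rounded peak}
In part 1 of Theorem \ref{T3}, the cone condition cannot be replaced by the assumption that $V$ is singular at the peak. Let $P$ be the ball of radius $3/4$ about $(1/4,0,0)$, and let
\[
W=r^{-1}\,\Re f\big((x_1+ix_2)/r^2\big),\qquad f(w)=\sum_{n\ge2}n^{-6}w^n .
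\]
The polylogarithm, and hence $f$, is holomorphic off $[1,\infty)$ and is $C^4$ on $\{\Re w\le1\}$. So $W$ is harmonic outside $P$ and $C^4$ up to $\partial P$. Extend $W$ inside and add a multiple of \eqref{rho0}, as in \S\ref{S:planet}. The resulting planet has positive density, center of mass at the origin, and a unique highest point $(1,0,0)$, near which the density is Lipschitz. It has $R_*=R=1$, but $\cR=\sin\theta$. Its SHE converges below the Brillouin sphere in every direction off one great circle.

\subsection{What remains open}
Theorem \ref{T2} settles the real-analytic case completely. It does not classify the $C^2$ surfaces that have plateaus below their top level, nor the surfaces with creases. For the latter (C3) is not necessary, as part 3 of Theorem \ref{T1} shows. We do not know whether evenness, the subsolution property and the nonlocal inequality \eqref{circle} together characterize all upper semicontinuous surfaces of convergence.

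\end{document}
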